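# Cycle counts of Mallows permutations: limit theorems uniform in q

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Berry–Esseen bound of optimal order and a local limit theorem for the number of cycles of a Mallows$(n,q)$ permutation, with one absolute constant for all $n$ and all $q>0$. We also find the limit laws of the cycle counts, with explicit constants, throughout the range $q\to1$, $n|1-q|\to\infty$.

## 1. Introduction

Let $n\ge2$ and $q>0$. Let $\Pi$ be a Mallows$(n,q)$ permutation, so each permutation has probability proportional to $q^{\mathrm{inv}}$. Write $C$ for its number of cycles, $C_k$ for the number of length $k$, and $C_{>\ell}$ for the number longer than $\ell$. Put
$$\varepsilon=|\log q|,\qquad r=e^{-\varepsilon}=\min(q,1/q).$$

### Known results

* For $q=1$, the $C_k$ are asymptotically independent Poisson$(1/k)$, and $C$ is asymptotically normal (Goncharov [4]).
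* For fixed $q\ne1$, He [5] proved a central limit theorem for $C$. He [5] and He, Müller and Verstraaten [6] proved a joint central limit theorem for the $C_k$, with $k$ even if $q>1$. For $q>1$ the odd counts converge without scaling along even and along odd $n$. No rates are given. Letting $q\to1$ after $n\to\infty$, [6] shows that the density of fixed points is asymptotic to $(1-q)/4$ as $q\uparrow1$, and that their mean number tends to $1/2$ as $q\downarrow1$.
* If $n(1-q)$ has a finite limit, the $C_k$ are asymptotically independent Poisson variables (Mukherjee [8]). That paper states the case $n(1-q)\to\infty$ as open, even for fixed points.
* For all $q<1$, $\mathbb EC$ has order $n(1-q)+\log n$ (Gladkich and Peled [3]).

Both [5] and [6] raise the question of the transition as $q=q(n)\to1$. Their proofs use regeneration times that are exponentially large in $1/\varepsilon$, so they do not reach, for example, $q=1\pm n^{-a}$.

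### New results

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density.

**Theorem 1.** There is an absolute constant $A$ such that, for all $n\ge2$ and $q>0$, the mean $\mu$ and variance $V$ of $C$ satisfy
$$A^{-1}\le \frac{V}{r\,(n(1-r)+\log n)}\le A,$$
$$\sup_x\left|\mathbb P\Big(\frac{C-\mu}{\sqrt V}\le x\Big)-\Phi(x)\right|\le\frac A{\sqrt V},\qquad 
\sup_{k\in\mathbb Z}\left|\mathbb P(C=k)-\frac1{\sqrt V}\varphi\Big(\frac{k-\mu}{\sqrt V}\Big)\right|\le\frac AV.$$

Since $C$ is integer valued, the order $V^{-1/2}$ is optimal. For an arbitrary sequence $q(n)$, it follows that $C$ is asymptotically normal if and only if $n\min(q,1/q)\to\infty$.

The next theorem makes the joint Gaussian approximation of [5, 6] quantitative and uniform across $q=1$.

**Theorem 2.** Fix $\Lambda$ and $\ell$. Let $\varepsilon\le\Lambda$, $b=1+n\varepsilon$, and $F=\sum_{k\le\ell}a_kC_k$ with $a_k\in[-1,1]$. Then $\operatorname{Var}F\le A_{\Lambda,\ell}\,b$, and for all real $\theta$,
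$$\left|\mathbb Ee^{i\theta(F-\mathbb EF)/\sqrt b}-e^{-\theta^2\operatorname{Var}F/(2b)}\right|\le A_{\Lambda,\ell}\,\frac{|\theta|+|\theta|^3}{\sqrt b}.$$

For the limit $q\to1$, define
$$\alpha_k=\frac1{\pi^2k}\int_0^\infty\Big(\frac x{\sinh x}\Big)^kdx,\qquad\text{so that }\alpha_1=\tfrac14,\ \alpha_2=\tfrac1{12}.$$
Let $\mathcal K$ be the set of positive integers if $q\le1$, and of even positive integers if $q>1$. Then $\alpha=\sum_{k\in\mathcal K}\alpha_k$ equals, respectively,
$$-\frac1{\pi^2}\int_0^\infty\log\Big(1-\frac x{\sinh x}\Big)dx\qquad\text{or}\qquad-\frac1{2\pi^2}\int_0^\infty\log\Big(1-\frac{x^2}{\sinh^2x}\Big)dx.$$

**Theorem 3.** Let $n\to\infty$ and $q\to1$ at any speed, with $q\le1$ throughout or $q>1$ throughout.

(a) $\mathbb EC\sim\operatorname{Var}C\sim\alpha n\varepsilon+\log n$. The total variation distance between $C$ and Poisson$(\mathbb EC)$ tends to $0$.

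(b) If $n\varepsilon\to\infty$, then for $j,k\in\mathcal K$,
$$\mathbb EC_k\sim\alpha_kn\varepsilon,\qquad\operatorname{Cov}(C_j,C_k)=(\alpha_k1_{j=k}+o(1))\,n\varepsilon.$$
For each $\ell$, the variables $C_k$ ($k\in\mathcal K$, $k\le\ell$) and $C_{>\ell}$, standardized by their means and variances, converge jointly to independent standard normals.

(c) If $q>1$ and $n\varepsilon\to\infty$, the $C_k$ with $k$ odd converge jointly to independent Poisson$(1/(2k))$ variables.

Parts (b) and (c) cover the whole range between [8] and [5, 6], and answer Mukherjee's question.

**Method.** We reveal $\Pi$ with Mallows' sampling algorithm [7] and track its unfinished cycles, as in Feller's treatment of $q=1$ [2] and in [3]. For $q>1$ we work from the outside in, as in [6]. The main new ingredient is Proposition 6, which says that one step changes the expected number of later cycles by only $O(\varepsilon)$. The sharp rate also uses the classical device of extracting independent Bernoulli variables; compare [1].

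## 2. Preliminaries

Except in §6.2 we assume $\varepsilon\le\Lambda$. Constants in $\lesssim$, $\asymp$, $O(\cdot)$ and $c>0$ may depend on $\Lambda$ and on fixed parameters such as $\ell$, $k$ and the exponent $p$ of a norm. They never depend on $n$ or $q$. Put
$$w=\min(n,\lceil1/\varepsilon\rceil),\qquad\beta=n/w\asymp1+n\varepsilon,\qquad M=\min(n,4w),\qquad n_0=n-M.$$
For $m\le n$ we have $[m]:=1+r+\dots+r^{m-1}\asymp\min(m,w)$. Let $\tau=\Pi$ if $q\le1$, and $\tau=n+1-\Pi$ if $q>1$. Then $\tau$ is Mallows$(n,r)$.

### 2.1 Revealing the permutation

Call positions *columns* and values *rows*. At step $t$, column $c_t$ *picks* the row $\Pi(c_t)$. The order of the columns is $1,2,3,\dots$ if $q\le1$, and $1,n,2,n-1,\dots$ if $q>1$. Let $\mathcal F_t$ be the resulting filtration, $J_t$ the interval of unrevealed columns, and $R_t$ the set of unpicked rows.

Given $\mathcal F_t$, the bijection $J_t\to R_t$ is Mallows distributed, because the number of inversions involving revealed columns is already determined. So step $t$ picks the $Z_t$-th remaining row, counted from an *active end*. If $q\le1$, this end is the bottom. If $q>1$, it is the top at odd steps and the bottom at even steps. The $Z_t$ are independent, and with $m=n-t+1$,
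$$\mathbb P(Z_t=k)=r^{k-1}/[m]\quad(1\le k\le m),\qquad \mathbb P(Z_t>j)\le r^j.$$

Call the steps $t\le n_0$ the *bulk*. At a bulk step $m>4w$ and $1\le\varepsilon w\le1+\Lambda$. Hence, conditionally on the past:

* **(P1)** A given row is picked with probability at most $h:=1/[w]\lesssim1/w$.
* **(P2)** A row of rank $O(w)$ from the active end is picked with probability $\gtrsim1/w$.
* **(P3)** Three given rows are all avoided with probability at least $r^3(1-3/m)\ge e^{-O(1/w)}$.

The edges $c_u\to\Pi(c_u)$, $u\le t$, form closed cycles and disjoint paths, possibly of one vertex. Each path runs from a row of $R_t$ to a column of $J_t$. Fix $\ell\ge0$, and record lengths as numbers of vertices, capped at $\ell+1$.

The *wiring* assigns to each row of $R_t$ an *entry*, namely the end column and the length of its path. The *state* $\sigma_t$ is the list of entries in row order, with the names of the rows forgotten.

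At step $t$, let $x$ be the row whose end column is $c_t$, and let $y$ be the picked row.

* If $x=y$, a cycle closes. Let $L_t$ be its capped length, and delete $y$.
* If $x\ne y$, put $L_t=0$. Give $x$ the end column of $y$ and the capped sum of the two lengths, and delete $y$.

Thus $(\sigma_t,L_t)$ is a function of $(\sigma_{t-1},Z_t)$. This rule makes sense for any bijection $R_t\to J_t$ with any lengths, and we call these wirings too.

### 2.2 Two estimates

Let $K_a=\#\{i\le a:\tau(i)>a\}$ and $\kappa_s=|R_s\setminus J_s|=|J_s\setminus R_s|$.

**Lemma 4.** We have $\varepsilon\,\mathbb EK_a\le1$. There is an integer $A_0=A_0(\Lambda)$ with the following property. If $n_0>0$ and $I$ is an interval of $j\ge w$ times, then with probability at least $1-2e^{-j}$, at least three quarters of the $s\in I$ satisfy $\kappa_s\le A_0w$.

*Proof.* Reveal $\tau$ from left to right, with independent ranks $\tilde Z_i$. Then $\tau(i)\le i-1+\tilde Z_i$, so $\mathbb EK_a\le\sum_{i\ge1}r^i\le1/\varepsilon$. Also
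$$\sum_{a=a_0+1}^{a_0+j}K_a\le\sum_{i\le a_0+j}\big(\tilde Z_i-(a_0-i)_+\big)_+ .$$
Comparison with a geometric variable gives $\mathbb Ee^{\varepsilon(\tilde Z_i-k)_+/2}\le1+r^{k-1/2}$. Hence $\mathbb E\exp(\frac\varepsilon2\sum_aK_a)\le e^{O(j+w)}$. By Markov's inequality the sum is $O(wj)$ with probability at least $1-e^{-j}$.

If $q\le1$, then $\kappa_s=K_s$. If $q>1$, counting the revealed columns on each side whose values lie in $J_s$ gives
$$\kappa_s\le1+K_{\lceil s/2\rceil}+K_{n-\lfloor s/2\rfloor}.$$
So $\sum_{s\in I}\kappa_s=O(wj)$ with probability at least $1-2e^{-j}$, which implies the claim. ∎

Let $f(x)=e^x/(1+e^x)^2$ be the logistic density.

**Lemma 5.** Let $i_1,\dots,i_k$ be distinct, let $j_1,\dots,j_k$ be distinct, and put $P=\mathbb P(\tau(i_\nu)=j_\nu\text{ for all }\nu)$.

(a) $P\asymp\prod_\nu w^{-1}r^{|i_\nu-j_\nu|}$.

(b) If $\varepsilon\to0$, $\varepsilon\min(i_\nu,n-i_\nu)\to\infty$ and $\varepsilon(j_\nu-i_\nu)\to x_\nu$ for all $\nu$, then $\varepsilon^{-k}P\to\prod_\nu f(x_\nu)$.

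*Proof.* Let $\tau'$ be Mallows$(N,r)$ with $N=n-k$, and put
$$X(a,b)=\#\{i\le a:\tau'(i)>b\}+\#\{i>a:\tau'(i)\le b\}.$$
Deleting the $k$ prescribed points gives the identity
$$P=\frac{r^{I}}{[n]\cdots[n-k+1]}\;\mathbb E\,r^{\sum_\nu X(i'_\nu,j'_\nu)}.\tag{1}$$
Here $I\le k^2$ counts the inversions among the deleted points. The numbers $i'_\nu$ and $j'_\nu$ count the surviving columns before $i_\nu$ and the surviving rows below $j_\nu$, so they are within $k$ of $i_\nu$ and $j_\nu$.

We have $|a-b|\le X(a,b)\le|a-b|+2K_a(\tau')$. The first inequality gives the upper bound in (a). The second, with Jensen's inequality and Lemma 4, gives the lower bound.

For (b), write $X(a,b)=u+v$ for its two terms, so $v=u+b-a$. The binary word $(1_{\tau'(i)>b})_i$ has probability proportional to $r^{\mathrm{inv}}$. Hence the law of $u$ is proportional to $r^{uv}\binom au_r\binom{N-a}v_r$, in Gaussian binomials; compare [9]. The ratio of the probabilities of $u$ and $u-1$ is
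$$\frac{r^{u+v-1}(1-r^{a-u+1})(1-r^{N-a-v+1})}{(1-r^u)(1-r^v)},$$
which decreases in $u$.

Suppose $\varepsilon a\to\infty$, $\varepsilon(N-a)\to\infty$, $\varepsilon(b-a)\to x$ and $\varepsilon u\to y>\max(0,-x)$. Then the ratio tends to $1/((e^y-1)(e^{y+x}-1))$. This limit is strictly decreasing in $y$ and equals $1$ at $y_0=\log(1+e^{-x})$. So the probabilities decay geometrically, at a fixed rate, once $\varepsilon u$ leaves any fixed neighbourhood of $y_0$.

Therefore $\varepsilon u\to y_0$ and $r^{X(a,b)}\to e^{-2y_0-x}=f(x)$ in probability. Bounded convergence in (1) proves (b). ∎

## 3. The influence of one step

Write $\mathcal P_t=\mathbb E[\,\cdot\mid\mathcal F_t]-\mathbb E[\,\cdot\mid\mathcal F_{t-1}]$.

**Proposition 6.** Let $1\le t\le n_0$ and $1\le p<\infty$. For functions $a_u$ bounded by $1$, and arbitrary functions $g_u$,
$$\Big\|\mathcal P_t\sum_{t<u\le n_0}a_u(L_u)\Big\|_p\lesssim\frac1w,\tag{2}$$
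$$\Big\|\mathcal P_t\sum_{t\le u\le n_0}g_u(\sigma_u)\Big\|_p\lesssim w\log(2w)\,\max_u\|g_u(\sigma_u)\|_{2p}.\tag{3}$$

*Proof.* **Step 1: reduction to two rows.** Let $Z'$ be an independent copy of $Z_t$. Let $\sigma'$ be the state obtained from $\sigma_{t-1}$ using $Z'$, viewed as a wiring on the true set $R_t$. Put $Z^*=\max(Z_t,Z')$, and let $\mathcal G$ be generated by $\mathcal F_t$ and $Z'$. Let $Q$ consist of the $Z^*$ rows of $R_t$ nearest the end active at step $t$, or of all rows if there are fewer.

For $s\ge t$, call $x\in R_s$ *exceptional* if $x\in Q$ or $x\notin J_s$. The exceptional rows form an initial and a final segment of $R_s$, and only an initial segment if $q\le1$. In the true wiring, a non-exceptional row $x$ has end column $x$.

We claim that $\sigma_t$ can be turned into $\sigma'$ by the following moves:

* at most $Z^*$ *exchanges* of the entries of two adjacent rows of $Q$;
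* then one *rewiring*, which changes the entries of at most two exceptional rows and preserves their set of end columns.

To see this, list the paths at time $t-1$ as $P_1,P_2,\dots$ from the active end. Suppose $P_j$ ends at $c_t$, and $k=Z_t\ne k'=Z'$.

If $j\notin\{k,k'\}$, move $P_{k'}$ by exchanges to the place vacated by $P_k$. Then replace the entries $P_jP_k$ and $P_{k'}$ by $P_jP_{k'}$ and $P_k$, where juxtaposition means concatenation. The entry $P_jP_k$ either lies in $Q$ or has not moved. In the latter case its row starts the path through $c_t$, so it is not in $J_t$.

If $j\in\{k,k'\}$, it suffices to move one entry between places $k$ and $k'$ and to change its length. This proves the claim.

In Steps 2–5 we couple the evolutions of two consecutive wirings in this sequence, conditionally on $\mathcal G$.

**Step 2: marks and collisions.** First run both wirings with the true picks $\Pi(c_u)$. *Mark* the at most two rows changed by the move. Their end columns form the same set in both wirings, and we mark these too. By the update rule, the marks evolve as follows.

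* If an unmarked column picks an unmarked row, the marks are unchanged.
* If an unmarked column picks a marked row, the mark moves to the row whose path ended at that column. The marked length increases in both wirings, unless already capped.
* If a marked column picks an unmarked row, the marked rows stay. The column mark moves to the end column of the picked row.
* If a marked column picks a marked row, both of these marks disappear. We call this a *collision*.

The wirings always agree off the marked rows, and marked lengths never decrease. The two values of $L_u$ can differ only at collisions, of which there are at most two. A non-exceptional row $x$ keeps end column $x$. It follows that marked rows remain exceptional.

Given the past at time $s$,
$$\mathbb P(\text{a collision occurs at a bulk step in }(s,s+w])\lesssim1/w.\tag{4}$$
Indeed, let $e_j$ be the expected number of bulk steps in $(s,s+j]$ at which the current column is marked. A given column becomes marked only when a marked column picks the one row whose path ends there. So (P1) gives
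$$e_j\le(1+h)e_{j-1}+1\{c_{s+j}\text{ is marked at time }s\}.$$
Hence $e_w\le2(1+h)^w\lesssim1$. Each such step is a collision with conditional probability at most $2h$, which proves (4).

**Step 3: good times.** Put $d=(A_0+1)w$. Call $s$ *good* if $R_s$ has at most $d$ exceptional rows. For $t\le u\le n_0$, let $\mathcal B_u$ be the event that fewer than half the times in $(t,u]$ are good. This event does not depend on which two wirings we compare. Its unconditional probability satisfies
$$\mathbb P(\mathcal B_u)\lesssim e^{-c(u-t)/w}.\tag{5}$$

To prove this, assume $j=u-t\ge w$. We have $|Q|\le j/100$ except with probability $O(e^{-cj/w})$. While $|Q\cap R_s|>w$, each step at which the end containing $Q$ is active removes a row of $Q$ with probability at least $1-r^w>1/2$. At least every second step is of this kind. By a binomial tail bound, $|Q\cap R_s|\le w$ for all $s>t+j/4$, except with further probability $O(e^{-cj})$. Lemma 4 now gives (5).

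**Step 4: attempts.** Put $H=4d+4w$. Choose good times in $(t,n_0-H]$ greedily, at least $H$ apart. At each of them start an *attempt* with two stages.

1. Wait at most $4d$ steps until the marked rows are all among the lowest $3d$ rows or, if $q>1$, all among the highest $3d$.
2. Wait at most $4w$ further steps until these rows have all been picked.

The attempt *succeeds* if both stages are completed. We show that this has conditional probability at least $c$.

Suppose the attempt starts at time $s$. Stage 1 is immediate unless $q>1$, one marked row $y_1$ is among the highest $d$, and the other, $y_2$, is among the lowest $d$. In that case, note that at least $d$ of the $2d$ leftmost elements of $J_s$ are non-exceptional rows, because $|J_s\setminus R_s|=|R_s\setminus J_s|$. Each such element $x$ is among the lowest $3d$ rows. Column $x$ is revealed within $4d$ steps, with the top active.

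Consider the event that $y_1,y_2,x$ are unpicked until column $x$ is revealed, and that this column then picks $y_1$. By (P2) and (P3) it has probability $\gtrsim1/w$. It moves the mark from $y_1$ to $x$, so it completes stage 1. These events are disjoint for different $x$, so their union has probability at least $c$.

In stage 2 the relevant end is active at $2w$ or more steps. Prescribe distinct such steps at which the marked rows are to be picked. With two marks there are $\gtrsim w^2$ prescriptions, each of probability $\gtrsim w^{-2}$ by (P2) and (P3). The same argument covers one mark.

**Step 5: merging.** We use the following *swap*. Suppose that at a stopping time the wirings differ only by interchanging the entries of two rows $y_1,y_2$, whose ranks differ by $j$. Let $\omega$ be the word of subsequent true picks, stopped when both rows have been picked or at a prescribed time limit.

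If both were picked, let $\omega^*$ be $\omega$ with $y_1$ and $y_2$ interchanged. Using an independent uniform variable, feed $\omega^*$ to the second wiring with probability
$$\min\big(1,\mathbb P(\omega^*)/\mathbb P(\omega)\big)\ge r^{2j-1},$$
where the probabilities are conditional on the past. In all other cases feed it $\omega$. The first wiring always receives $\omega$. The inequality holds because the interchange alters the number of inversions of any completion by at most $2j-1$.

This is the Metropolis rule for the involution $\omega\mapsto\omega^*$. So the second wiring receives a word with the correct conditional law. If $\omega^*$ is used, the two evolutions differ only in the names of $y_1$ and $y_2$. They then produce the same values $L_u$, and they have the same wiring at the end of the word.

Each successful attempt moves or destroys every row mark. So after $\ell+1$ successes all marked lengths are capped, and the wirings either coincide or differ by interchanging two entries. In every later attempt, use the swap in stage 2 if the wirings differ. There $j\le3d$, so $r^{2j-1}\ge c$.

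Let $T$ be the end of the first of these later attempts after which the wirings coincide, with $T=\infty$ if there is none. After $T$, use the same picks for both. Off $\mathcal B_u$, at least $(u-t)/(2H)-1$ attempts finish by time $u$. Hence, for $t\le u\le n_0$,
$$\mathbb P(T>u\mid\mathcal G)\lesssim\gamma_u:=\mathbb P(\mathcal B_u\mid\mathcal G)+e^{-c(u-t)/w}.\tag{6}$$
By (5), $\|\gamma_u\|_p\lesssim e^{-c_p(u-t)/w}$ for every finite $p$.

**Step 6: proof of (2).** Let $\Theta(\sigma)$ be the expectation of the sum in (2) when the chain starts from $\sigma$ at time $t$. In the coupling, the two sums agree unless a collision occurs by time $\min(T,n_0)$, and they differ by at most $4$. By (4) and (6), each move of Step 1 changes $\Theta$ by $O(\Gamma/w)$, where
$$\Gamma=\sum_{j\ge0:\ t+jw\le n_0}\gamma_{t+jw}.$$

For an exchange we gain a further factor $\varepsilon$. Begin at time $t$ with an extra swap of the two exchanged rows, with $j=1$ and no time limit. If it is accepted, all the $L_u$ agree. If it is rejected, continue with the coupling above. The swaps do not overlap, since the initial word ends no later than the first successful attempt.

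Rejection requires the extra uniform variable to exceed $r$. This event has probability $1-r\le\varepsilon$ and is independent of all the other randomness. So an exchange changes $\Theta$ by $O(\varepsilon\Gamma/w)$. Summing over the moves,
$$|\Theta(\sigma_t)-\Theta(\sigma')|\lesssim(1+\varepsilon Z^*)\,\Gamma/w.$$
The projection in (2) equals $\mathbb E[\Theta(\sigma_t)-\Theta(\sigma')\mid\mathcal F_t]$. Both $\varepsilon Z^*$ and $\Gamma$ have bounded moments of every order, so (2) follows.

**Step 7: proof of (3).** For bounded $g$, Step 1 and (6) give in the same way
$$\|\mathcal P_tg(\sigma_u)\|_p\lesssim \zeta\|g\|_\infty,\qquad \zeta=we^{-c(u-t)/w}.$$
If $\|g(\sigma_u)\|_{2p}=1$, truncate $g$ at height $\zeta^{-1/2}$. The discarded part has $L^p$ norm at most $\zeta^{1/2}$. So $\|\mathcal P_tg(\sigma_u)\|_p\lesssim\min(1,\zeta^{1/2})$, and summing over $u$ gives (3). ∎

## 4. Gaussian approximation in the bulk

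Let $S=\sum_{t\le n_0}\xi_t$, where $\xi_t=a_t(L_t)$, each $a_t$ takes values in $[-1,1]$, and $a_t(0)=0$. By (P1), $\mathbb P(\xi_t\ne0\mid\mathcal F_{t-1})\le h$. Put
$$\mathcal E(\theta)=\big|\mathbb Ee^{i\theta(S-\mathbb ES)}-e^{-\theta^2\operatorname{Var}S/2}\big|.$$

**Proposition 7.** We have $\operatorname{Var}S=\sum_t\mathbb E\xi_t^2+O(\beta w^{-3/4})\lesssim\beta$. Also $\mathcal E(\theta)\lesssim\beta|\theta|^3$ for $|\theta|\le\pi$.

*Proof.* By (2), the martingale differences satisfy
$$D_t:=\mathcal P_tS=\xi_t-\mathbb E[\xi_t\mid\mathcal F_{t-1}]+\eta_t,\qquad\|\eta_t\|_p\lesssim1/w.$$
Hölder's inequality gives $\mathbb E[|\xi_t\eta_t|\mid\mathcal F_{t-1}]\le h^{3/4}\,\mathbb E[\eta_t^4\mid\mathcal F_{t-1}]^{1/4}$. Therefore
$$v_t:=\mathbb E[D_t^2\mid\mathcal F_{t-1}]=\mathbb E[\xi_t^2\mid\mathcal F_{t-1}]+\rho_t,\qquad\|\rho_t\|_p\lesssim w^{-7/4},$$
where $\rho_t$ is a function of $\sigma_{t-1}$. Summing expectations gives the variance formula.

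Let $U_t=\mathbb E[\sum_{t<u\le n_0}v_u\mid\mathcal F_t]\ge0$, which is a function of $\sigma_t$. For $s\le t$,
$$\mathcal P_sU_t=\mathcal P_s\sum_{u>t}\xi_u^2+\mathcal P_s\sum_{u>t}\rho_u .$$
By (2) and (3), its $L^p$ norm is $\lesssim w^{-1}+w^{-3/4}\log(2w)\lesssim w^{-1/2}$. Put $\Delta_t=U_t-U_{t-1}=\mathcal P_tU_t-v_t$. We obtain
$$\|\Delta_t\|_p\lesssim w^{-1/2},\qquad\operatorname{Var}U_t\lesssim\beta,\qquad\mathbb EU_t=\operatorname{Var}S-O(t/w).\tag{7}$$

Let $X_t=D_1+\dots+D_t$. Telescoping $\exp(i\theta X_t-\theta^2U_t/2)$ from $t=0$ to $t=n_0$ gives
$$\mathcal E(\theta)\le\sum_{t\le n_0}\big|\mathbb E[e^{i\theta X_{t-1}}W_t]\big|,\qquad W_t=e^{-\theta^2U_{t-1}/2}\,\mathbb E[e^y-1\mid\mathcal F_{t-1}],\tag{8}$$
where $y=i\theta D_t-\theta^2\Delta_t/2$. The variable $W_t$ is a function of $\sigma_{t-1}$.

Since $\mathbb E[\Delta_t\mid\mathcal F_{t-1}]=-v_t$, the terms of order $\theta$ and $\theta^2$ cancel, and
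$$\big|\mathbb E[y+y^2/2\mid\mathcal F_{t-1}]\big|\lesssim|\theta|^3\,\mathbb E[D_t^2+\Delta_t^2\mid\mathcal F_{t-1}].$$
For the remainder, use $|e^y-1-y-y^2/2|\le|y|^3\max(1,e^{\operatorname{Re}y})$ and
$$e^{-\theta^2\min(U_{t-1},U_t)/2}\lesssim(1+\theta^2U_{t-1})^{-3}(1+|\Delta_t|)^3.$$
With $Y_t=\mathbb E[D_t^2+D_t^6+\Delta_t^2+\Delta_t^6\mid\mathcal F_{t-1}]$, this yields
$$|W_t|\lesssim|\theta|^3(1+\theta^2U_{t-1})^{-3}\,Y_t,\qquad\|Y_t\|_2\lesssim1/w.\tag{9}$$
The norm bound follows from $|D_t|\le|\xi_t|+h+|\eta_t|$ and (7). Substituting (9) in (8) finishes the proof. ∎

## 5. The last steps, and smoothing

Let $N_t$ be the number of cycles closed by time $t$, and let $N'=C-N_{n_0}$. Let $B$ be a sum of independent Bernoulli$(1/m)$ variables, $1\le m\le M$. Since $M\ge2$, we have $\operatorname{Var}B\asymp\log M$.

**Lemma 8.** (a) The number of cycles of length at most $\ell$ closed after time $n_0$ is $O(1)$ in $L^2$.

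(b) One can construct $B$, independent of $\mathcal F_{n_0}$, so that $\|N'-B\|_2\lesssim1$.

(c) For $|\theta|\le\pi$ we have $|\mathbb Ee^{i\theta B}|\lesssim M^{-c\theta^2}$, and
$$\big|\mathbb E[e^{i\theta N'}\mid\mathcal F_{n_0}]-\mathbb Ee^{i\theta B}\big|\lesssim|\theta|M^{-c\theta^2},$$
$$\big|\mathbb Ee^{i\theta(B-\mathbb EB)}-e^{-\theta^2\operatorname{Var}B/2}\big|\lesssim|\theta|^3M^{-c\theta^2}\log M.$$

*Proof.* (a) These cycles meet $J_{n_0}$, which has at most $4w$ points. The kernel $w^{-1}r^{|i-j|}$ has entries at most $1/w$ and bounded row sums. So the bounds of Lemma 5(a), summed over all short cycles through a given point, total $O(1/w)$. Distinct cycles are disjoint, so the first two factorial moments are $O(1)$.

(b) When $m\le M$ rows remain, the conditional probability of closing a cycle lies between $r^m/m$ and $r^{-m}/m$. As $\varepsilon M\lesssim1$, it equals $1/m+O(\varepsilon)$. Generate this indicator and the Bernoulli$(1/m)$ variable from one fresh uniform variable. Then $|N'-B|$ is dominated by a binomial variable of bounded mean.

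(c) For $m\ge2$, the characteristic function of Bernoulli$(1/m)$ has modulus at most $e^{-c\theta^2/m}$. This gives the first bound.

For the second, replace the closing indicators by independent Bernoulli variables one at a time, starting from the last step. The replacement with $m$ rows left costs $O(\varepsilon|\theta|m^{-c\theta^2})$. Take $c\le1/(2\pi^2)$ and sum over $m\le M$.

For the third, replace each centred Bernoulli factor by the Gaussian factor of the same variance. The two differ by $O(|\theta|^3/m)$, and the product of the other factors is $O(M^{-c\theta^2})$. ∎

In the next lemma $\ell=0$, so the state records end columns only.

**Lemma 9.** Fix $\delta>0$, on which constants may depend. Suppose $\beta$ is sufficiently large and $\delta n\le t\le n_0$. Then $\operatorname{Var}N_t\gtrsim\beta$. There is also an event $E_t$ with $\mathbb P(E_t)\lesssim1/\beta$ such that, for all $g$ and $|\theta|\le\pi$,
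$$\big|\mathbb E[e^{i\theta N_t}g(\sigma_t)]\big|\le\mathbb E\big[|g(\sigma_t)|\,(e^{-c\theta^2\beta}+1_{E_t})\big].$$

*Proof.* Take the columns $1,\dots,t$ if $q\le1$, or $1,\dots,\lceil t/2\rceil$ if $q>1$. Group them into consecutive pairs, omitting at most one column. Let $\Omega$ be the union of the pairs.

Condition on the image of each pair as a set, and on $\Pi$ outside $\Omega$. The orientations of the pairs are then independent, each with probabilities $1/(1+q)$ and $q/(1+q)$.

Call a pair $\{x,x'\}$ with image $\{y,y'\}$ *pivotal* if one of its values, say $y$, leads to one of its columns, say $x$, along edges revealed by time $t$ whose columns are outside $\Omega$. We allow $y=x$. Being pivotal does not depend on any orientation.

One orientation of a pivotal pair gives a closed cycle $x\to y\rightsquigarrow x$ and an edge $x'\to y'$. The other gives $x'\to y\rightsquigarrow x\to y'$. So, whatever the other orientations are, passing from the first to the second lowers $N_t$ by one and preserves $\sigma_t$.

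Condition also on the non-pivotal orientations. Now $\sigma_t$ is fixed. The variable $N_t$ is a constant plus $G$ independent Bernoulli variables with variances at least $c$, where $G$ is the number of pivotal pairs. It therefore suffices to show that $E_t=\{G<c\beta\}$ has probability $O(1/\beta)$.

Every cycle closed by time $t$ that meets $\Omega$ in exactly one point makes a pair pivotal. Each pair arises from at most two such cycles.

If $q\le1$, use the fixed points closed by time $t$. Their number has mean $\gtrsim\beta$ by Lemma 5(a), and variance $\lesssim\beta$ by Proposition 7. Chebyshev's inequality gives the claim.

If $q>1$, use the 2-cycles closed by time $t$. There are $\gtrsim tw$ possible cycles $(x,\ n+1-x')$ with $x,x'\le t/2$ and $|x-x'|\le w$. Each has probability $\gtrsim w^{-2}$. So again the mean is $\gtrsim\beta$ and the variance is $\lesssim\beta$. We must discard at most one cycle through the omitted column, and the 2-cycles with both points on the same side. The latter have mean
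$$\lesssim w^{-2}\sum_{x,y\le n/2}r^{2(n+1-x-y)}\lesssim1.$$
Chebyshev's and Markov's inequalities give the claim. ∎

## 6. Proof of Theorem 1

For $\mu_*\in\mathbb R$ and $V_*>0$, put $\mathcal D(\theta)=|\mathbb Ee^{i\theta(C-\mu_*)}-e^{-\theta^2V_*/2}|$. Consider the two suprema in Theorem 1 with $(\mu_*,V_*)$ in place of $(\mu,V)$. By Esseen's smoothing inequality [2, Vol. II, XVI.3] and Fourier inversion, they are at most an absolute constant times
$$\int_0^\pi\frac{\mathcal D(\theta)}\theta\,d\theta+V_*^{-1/2}\qquad\text{and}\qquad\int_0^\pi\mathcal D(\theta)\,d\theta+V_*^{-1},$$
respectively. So our aim is to prove
$$\int_0^\pi\mathcal D(\theta)\,\theta^{-j}\,d\theta\lesssim V_*^{-1+j/2}\qquad(j=0,1).\tag{10}$$

### 6.1 The case $\varepsilon\le\Lambda$

Take $\ell=0$ and $S=N_{n_0}$. We claim that $1+\operatorname{Var}S\asymp\beta$, and that for $|\theta|\le\pi$,
$$\big|\mathbb E[e^{i\theta S}g(\sigma_{n_0})]\big|\lesssim(e^{-c\theta^2\beta}+\beta^{-1})\|g\|_\infty,\tag{11}$$
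$$\mathcal E(\theta)\lesssim\beta|\theta|^3\big((1+\theta^2\beta)^{-3}+\beta^{-1/2}\big).\tag{12}$$
For bounded $\beta$, these are trivial or follow from Proposition 7. For large $\beta$, Lemma 9 with $\delta=1/2$ gives (11) and $\operatorname{Var}S\gtrsim\beta$.

To prove (12) for large $\beta$, use (7) and Chebyshev's inequality to fix $\delta>0$ such that $\mathbb P(U_{t-1}<c\beta)\lesssim1/\beta$ whenever $t-1<\delta n$. For these $t$, (9) and Cauchy–Schwarz bound the $t$-th term of (8) by a constant times
$$w^{-1}|\theta|^3\big((1+\theta^2\beta)^{-3}+\beta^{-1/2}\big).$$
For $t-1\ge\delta n$, note that $X_{t-1}-N_{t-1}$ is a function of $\sigma_{t-1}$. So Lemma 9, (9) and Cauchy–Schwarz give the same bound. Summing over $t$ proves (12).

Now put $\mu_*=\mathbb ES+\mathbb EB$ and $V_*=\operatorname{Var}S+\operatorname{Var}B$. Then
$$V_*\asymp\lambda:=\beta+\log M\asymp n\varepsilon+\log n.$$
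The conditional expectation in Lemma 8(c) is a function of $\sigma_{n_0}$. So that lemma and (11) give, for $0\le\theta\le\pi$,
$$\mathcal D(\theta)\lesssim M^{-c\theta^2}\mathcal E(\theta)+(\theta+\lambda\theta^3)e^{-c\theta^2\lambda}+\beta^{-1}\theta M^{-c\theta^2}.$$
The second term satisfies (10) by direct integration. So does the third, since $\beta\log M\gtrsim\lambda$.

If $\log M\ge\beta$, Proposition 7 bounds the first term by a multiple of $\lambda\theta^3e^{-c\theta^2\lambda}$, which again suffices.

If $\log M<\beta$, then $\lambda\asymp\beta$, and we split the integral of the first term at $\theta_0=\beta^{-3/8}$. By (12), the range $\theta\le\theta_0$ contributes
$$O\big(\beta^{-1+j/2}+\beta^{1/2}\theta_0^{4-j}\big)=O(\beta^{-1+j/2}).$$
For $\theta>\theta_0$, (11) gives $\mathcal E(\theta)\lesssim1/\beta$. This range contributes $O(\beta^{-1}(1+\log\beta)^j)$. Hence (10) holds.

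By Lemma 8(b), $\mu=\mu_*+O(1)$ and $\sqrt V=\sqrt{V_*}+O(1)$. For large $\lambda$ this gives $V\asymp\lambda$. Replacing $(\mu_*,V_*)$ by $(\mu,V)$ then changes the normal distribution function by $O(\lambda^{-1/2})$ and its density by $O(\lambda^{-1})$.

For bounded $\lambda$, $n$ is bounded. Then $V\asymp1$ by compactness, and the bounds are trivial. Since $\lambda\asymp r(n(1-r)+\log n)$, the theorem holds for $\varepsilon\le\Lambda$.

### 6.2 The case $\varepsilon>\Lambda$

Here $\Lambda$ is a sufficiently large absolute constant, so $r$ is small. All constants in this subsection are absolute.

Put $p=1$ if $q<1$, and $p=2$ if $q>1$. Let $\bar C=\lceil n/p\rceil-C$. This vanishes when $\tau$ is the identity, and a transposition changes it by one. So $|\bar C|\le\operatorname{inv}\tau=\sum_t(Z_t-1)$. For $1/2\le|z|\le2$ define
$$G_n(z)=\sum_{\tau\in S_n}r^{\operatorname{inv}\tau}z^{\bar C},\qquad G_0=G_1=1.$$

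Cut the word $(Z_1,\dots,Z_n)$ at the first $j\ge1$ such that either $j=n$, or $p\mid j$ and $\kappa_j=0$. The tail encodes an arbitrary permutation of size $n-j$. Identify the head with the $\tau\in S_n$ obtained by padding it with ones. Both $\operatorname{inv}$ and $\bar C$ add over head and tail. So each head contributes $r^{\operatorname{inv}}z^{\bar C}G_{n-j}$ to $G_n$.

Let $s_a$ be the transposition $(a,a+1)$. Suppose a head has $e$ inversions. For each $a\ge1$ with $pa<j$ we have $\kappa_{pa}>0$. So a reduced word of the head contains $s_a$ or, when $p=2$, one of $s_a,s_{n-a}$. Thus $j\le2e+2$, and there are at most $\binom{3e+1}e\le2^{3e+1}$ such heads.

The head with $e=0$ contributes $G_{n-p}$. The heads with $e=1$ are $s_1$ and, when $p=2$, also $s_{n-1}$. They have $\bar C=1$, except when $n=p=2$, where $G_2=1+r/z$. In all other cases,
$$G_n/G_{n-p}=1+prz+O(r^2).\tag{13}$$

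To prove (13), assume inductively that all earlier ratios are within $5r$ of $1$. Then $|G_{n-j}/G_{n-p}|\le2^j$. After division by $G_{n-p}$, the heads with $e=1$ contribute $prz(1+O(r))$. The remaining heads contribute at most
$$\sum_{e\ge2}2^{3e+1}(2r)^e2^{2e+2}=O(r^2).$$
This gives (13), and for small $r$ it closes the induction.

Summing the logarithms of the ratios gives an analytic branch
$$\log G_n(z)=r\big((n-1-\iota)z+\iota z^{-1}\big)+O(nr^2),$$
where $\iota=1$ if $q>1$ and $n$ is even, and $\iota=0$ otherwise.

Put $\chi(\theta)=\log G_n(e^{i\theta})-\log G_n(1)$, so that $e^{\chi(\theta)}=\mathbb Ee^{i\theta\bar C}$. By Cauchy's estimates, the first three $\theta$-derivatives of the error term are $O(nr^2)$ on the real line. Also $\operatorname{Re}\chi$ and its derivative vanish at $0$. Hence, for $|\theta|\le\pi$,
$$V=(n-1)r(1+O(r)),\qquad|\chi'''(\theta)|\lesssim V,$$
$$\operatorname{Re}\chi(\theta)=(n-1)r(\cos\theta-1)+O(nr^2\theta^2)\le-cV\theta^2.$$
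With $(\mu_*,V_*)=(\mu,V)$, Taylor's theorem gives $\mathcal D(\theta)\lesssim V|\theta|^3e^{-cV\theta^2}$. This implies (10). Since $V\asymp nr\asymp r(n(1-r)+\log n)$, Theorem 1 is proved. ∎

## 7. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Let $S$ be the contribution to $F$ from cycles closed in the bulk. Lemma 8(a) gives $\|F-S\|_2\lesssim1$. With Proposition 7, this gives $\operatorname{Var}F\lesssim b$ and $|\operatorname{Var}F-\operatorname{Var}S|\lesssim\sqrt b$.

So replacing $F$ by $S$ in the statement costs $O((|\theta|+\theta^2)/\sqrt b)$. For $|\theta|\le\pi\sqrt b$, apply Proposition 7 at $\theta/\sqrt b$. For larger $|\theta|$ the bound is trivial. ∎

**Proof of Theorem 3.** Here $w\to\infty$. Until the proof of (a), assume $n\varepsilon\to\infty$, so that $\beta\sim n\varepsilon$. Call a column *typical* if its distance from each of $1$, $n/2$ and $n$ exceeds $\sqrt{nw}$. All but $o(n)$ columns are typical.

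*Means.* The variable $kC_k$ counts tuples of distinct points with $\Pi(i_\nu)=i_{\nu+1}$, indices taken modulo $k$. Put $x_\nu=\varepsilon(i_\nu-(n+1)/2)$. By Lemma 5, a tuple has probability
$$O\Big(\prod_\nu\varepsilon e^{-|x_{\nu+1}\mp x_\nu|}\Big).$$
Away from $1$ and $n$, and for bounded arguments, this probability is asymptotic to $\prod_\nu\varepsilon f(x_{\nu+1}\mp x_\nu)$. The sign is minus if $q<1$ and plus if $q>1$. For even $k$, negating $x_2,x_4,\dots$ turns the plus case into the minus case.

Let $k\in\mathcal K$. By dominated convergence, the sum over $i_2,\dots,i_k$ is $(1+o(1))\,\varepsilon f^{*k}(0)$, uniformly over typical $i_1$. It is $O(\varepsilon)$ for every $i_1$. The logistic characteristic function is $\pi t/\sinh\pi t$, so $f^{*k}(0)=k\alpha_k$. Thus $\mathbb EC_k\sim\alpha_kn\varepsilon$.

*Part (c).* For $q>1$ and odd $k$, the linear map $(x_\nu)\mapsto(x_\nu+x_{\nu+1})$ has determinant $2$. So the dominating function decays exponentially on all of $\mathbb R^k$, and
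$$\mathbb EC_k\to\frac1k\int_{\mathbb R^k}\prod_\nu f(x_\nu+x_{\nu+1})\,dx=\frac1{2k}.$$
A joint factorial moment, of order $m_k$ in $C_k$ for finitely many odd $k$, is the same kind of sum over disjoint cycles. By Lemma 5 it converges to $\prod_k(2k)^{-m_k}$. The method of moments proves (c).

*Long cycles.* Let $S_k$ and $S_{>\ell}$ count the cycles of length $k$, and of length greater than $\ell$, closed in the bulk. Let $\mathcal A_x$ be the event that the columns $\Pi^{-1}(x),\dots,\Pi^{-\ell}(x)$ are all revealed before $x$. Step $t$ can contribute to $S_{>\ell}$ only on $\mathcal A_{c_t}$, which is $\mathcal F_{t-1}$-measurable. So
$$\mathbb ES_{>\ell}\le h\sum_x\mathbb P(\mathcal A_x).$$

Define the depth of a column $y$ to be $y$ if $q<1$, and $\min(y,n+1-y)$ if $q>1$. Columns are revealed in order of depth. Let $x$ be typical. By Lemma 5 and dominated convergence, the depth increments along $x,\Pi^{-1}(x),\dots,\Pi^{-\ell}(x)$, multiplied by $\varepsilon$, converge to independent variables with density $f$.

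Hence $\mathbb P(\mathcal A_x)\to p_\ell$, the probability that the random walk with these increments stays negative for $\ell$ steps. A nondegenerate symmetric walk is almost surely unbounded above, so $p_\ell\to0$. We obtain $\limsup\mathbb ES_{>\ell}/(n\varepsilon)\lesssim p_\ell$, with a constant independent of $\ell$.

Lemma 8(a) gives $\mathbb ES_k=\mathbb EC_k+O(1)$. Letting the cutoff tend to infinity, we conclude that
$$\mathbb EN_{n_0}\sim\alpha n\varepsilon,\qquad\text{and hence}\qquad\mathbb ES_{>\ell}\sim n\varepsilon\sum_{k\in\mathcal K,\ k>\ell}\alpha_k.\tag{14}$$

*Part (b).* Apply Proposition 7 to $\sum_{k\le\ell}a_kS_k+aS_{>\ell}$. Its variance is
$$\sum_{k\le\ell}a_k^2\,\mathbb ES_k+a^2\,\mathbb ES_{>\ell}+o(\beta).$$
After centring and division by $\sqrt\beta$, it is asymptotically normal. By the Cramér–Wold device, the standardized $S_k$ ($k\in\mathcal K$, $k\le\ell$) and $S_{>\ell}$ converge to independent standard normals. Polarization gives their covariances.

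By Lemma 8, $C_k-S_k$ and $C_{>\ell}-S_{>\ell}-B$ are $O(1)$ in $L^2$. The variable $B$ is independent of the bulk, and it is asymptotically normal because $M\to\infty$. This proves (b).

*Part (a).* By passing to subsequences, we may assume that $n\varepsilon$ is bounded or tends to infinity. Both $\mathbb EB$ and $\operatorname{Var}B$ equal
$$\log M+O(1)=\log n-\log\beta+O(1),$$
and $\log\beta=o(n\varepsilon+\log n)$.

If $n\varepsilon$ is bounded, then $N_{n_0}$ has bounded mean and variance. Otherwise both are asymptotic to $\alpha n\varepsilon$, by (14) and Proposition 7. In either case Lemma 8(b) gives $\mu\sim V\sim\alpha n\varepsilon+\log n$.

By Theorem 1, the point probabilities of $C$ are therefore uniformly within $o(\mu^{-1/2})$ of the normal density with mean and variance $\mu$. The same holds for Poisson$(\mu)$. Sum the differences over $|k-\mu|\le D\sqrt\mu$, bound the two tails by Chebyshev's inequality, and let $D\to\infty$. The total variation distance tends to $0$. ∎
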